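\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tS}{\tilde{\Sigma}}

\title[The ten types of involutions]{The ten types of involutions on surfaces of general type with $p_g=0$, $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We complete the classification, begun by Lee and Shin, of the quotient surfaces and branch divisors of involutions on minimal surfaces of general type with $p_g=0$ and $K^2=7$. Exactly ten types occur. We construct the three types whose existence was open, and each of them gives a new irreducible component of the moduli space.
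\end{abstract}
\maketitle

\section{Introduction}

Few minimal surfaces of general type with $p_g=0$ and $K^2=7$ are known; see \cite{BCP} for the history of surfaces with $p_g=0$. The first were found by Inoue \cite{In}. Further examples are due to Chen \cite{C1}, Rito \cite{Ri}, Chen and Shin \cite{CS1}, and Calabri and Stagnaro \cite{CaS}. All of them have an involution, so it is natural to ask which involutions such a surface can have.

Let $\sigma$ be an involution on such a surface $S$, with $k$ isolated fixed points. Let $W$ be the minimal resolution of $S/\sigma$, and let $B_0\subset W$ be the image of the fixed curve. The \emph{type} of $\sigma$ consists of $k$, the Kodaira dimension of $W$, and the pairs (genus, self-intersection) of the components of $B_0$.

Lee and Shin \cite{LS} gave the first list of possible types. Chen, Shin and Zhang \cite{CSZ} shortened it and added the case $k=11$. They arrived at fifteen candidates, seven of them with examples, and asked which of the others occur. Three were then excluded by Chen and Shin \cite{CS2}, and two more by Chen, Chen, Shin and Zhang \cite{CCSZ}. We prove that the remaining three all exist. This finishes the classification.

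\begin{theoremA}
The types of involutions on minimal surfaces of general type with $p_g=0$ and $K^2=7$ are exactly the ten types in the following table.
\end{theoremA}

\begin{center}
\begin{tabular}{|c|c|c|l|l|l|}
\hline
Type & $k$ & $K_W^2$ & $B_0$ & $W$ & Existence\\
\hline
(1) & 5 & 2 & $(1,-2)$ & of general type & known\\
\hline
(4a) & 7 & 0 & $(2,-2)$ & properly elliptic & known\\
(4b) & & & $(2,0)+(1,-2)$ & & Section \ref{s:7}\\
\hline
(5a) & 9 & $-2$ & $(3,-2)$ & birational to an & known\\
(5b) & & & $(3,0)+(1,-2)$ & Enriques surface & known\\
\hline
(6a) & 9 & $-2$ & $(2,0)+(2,0)+(1,-2)$ & rational & known\\
(6b) & & & $(3,0)+(1,-2)$ & & known\\
(6d) & & & $(3,-2)$ & & Section \ref{s:9}\\
\hline
(7a) & 11 & $-4$ & $(3,0)+(2,-2)$ & rational & known\\
(7c) & & & $(4,-2)$ & & Section \ref{s:11}\\
\hline
\end{tabular}
\end{center}

\medskip

The labels are those of \cite{CSZ}. The families of \cite{In}, \cite{C1} and \cite{CS1} consist of bidouble covers. Our surfaces cannot be obtained in that way, because they have only one involution.

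\begin{theoremB}
For each of the types {\rm(4b)}, {\rm(6d)} and {\rm(7c)}, the moduli space of surfaces of general type with $p_g=0$, $K^2=7$ has an irreducible component whose general member has ample canonical class and exactly one involution, which is of that type.
\end{theoremB}

Our surfaces of type (4b) have Picard number three and contain infinitely many negative curves. Thus, unlike Inoue surfaces \cite{KL}, they are not Mori dream spaces. For other values of $K^2$, surfaces with $p_g=0$ that are not Mori dream spaces appear in \cite{CCCK} and \cite{FPP}.

Section \ref{s:crit} recalls the known results and gives a criterion that is used in all three constructions. In Section \ref{s:7} we obtain type (4b) from the lines on a quartic del Pezzo surface. Section \ref{s:9} treats type (6d), which is the hardest. There we need an irreducible curve with two $[5,5]$-points on an elliptic ruled surface. We find a rigid rational curve in $(\CC^*)^2$ with one such point, and deform its equation to a theta function. This combines the degeneration of theta functions due to Tate and Mumford \cite{Mu} with the idea of patchworking, due to Viro and, for singular curves, to Shustin \cite{Sh}. Section \ref{s:11} gives type (7c) by an explicit parametrization, and Section \ref{s:mod} completes the proofs. We do not determine all deformation classes of each type.

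\section{Notation and Conventions}

We work over $\CC$. Linear and numerical equivalence are written $\equiv$ and $\sim$, and $\rho$ is the Picard number. A \emph{node} of a surface is an $A_1$-singularity, and a \emph{nodal curve} is a smooth rational curve of square $-2$. For a given fibration, $F$ denotes a general fibre. A curve is \emph{vertical} if it lies in a fibre, and \emph{horizontal} otherwise.

An \emph{$[m,m]$-point} of a curve consists of $m$ smooth branches, any two of which meet with multiplicity two. Its $\delta$-invariant is $m(m-1)$. To \emph{resolve} it means to blow up the point and then the common tangent direction.

For an involution $\sigma$ on a smooth surface $S$ we use the diagram
\[
\xymatrix{V\ar[r]\ar[d] & S\ar[d]^{\pi}\\ W\ar[r] & \Sigma=S/\sigma .}
\]
Here $V$ is the blow-up of the $k$ isolated fixed points. The nodal curves $N_1,\dots,N_k\subset W$ lie over the nodes of $\Sigma$. The cover $V\to W$ is branched on $B_0+\sum N_i\equiv 2L$, and $R\subset S$ is the fixed curve. We also write $B_0$ for $\pi(R)$.

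\section{Branch divisors and quotient surfaces}\label{s:crit}

We begin with the results that we take from the literature.

\begin{theorem}\label{t:known}
Let $\sigma$ be an involution on a minimal surface $S$ of general type with $p_g=0$ and $K^2=7$. Then:
\begin{enumerate}
\item[(i)] the type of $\sigma$ is one of the ten in the table {\rm(\cite{LS}, \cite[Theorem 1.3]{CSZ}, \cite[Theorem 1.3]{CS2}, \cite[Theorem 1.1]{CCSZ})};
\item[(ii)] $R^2=-1$, and $\sigma$ acts trivially on $H^2(S,\mathbb Q)$ {\rm(\cite[Theorem 1.3]{CS2})};
\item[(iii)] $\sigma$ is central in $\operatorname{Aut}(S)$ {\rm(\cite{C2})}.
\end{enumerate}
Moreover, the seven types marked as known occur {\rm(\cite[Sections 1 and 4]{CSZ})}.
\end{theorem}

To construct examples we look for the following data.

\begin{enumerate}
\item[(H1)] $W$ is a smooth projective surface with $p_g=q=0$ and $K_W^2=7-k$. It contains disjoint nodal curves $N_1,\dots,N_k$, and a smooth curve $B_0$ disjoint from them, with
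\[B_0^2=-2,\qquad K_WB_0=k-3,\qquad B_0+\textstyle\sum N_i\equiv 2L.\]
\end{enumerate}
These data determine $\Sigma$, $S$ and $\sigma$. The double cover formulas give
\begin{equation}\label{e:inv}
K_S^2=\tfrac12(2K_W+B_0)^2=7,\qquad \chi(\OO_S)=2+\tfrac12L(K_W+L)=1.
\end{equation}
If $B_0$ is allowed to have simple singularities, then \eqref{e:inv} holds for the minimal resolution of $S$.
\begin{enumerate}
\item[(H2)] There is a fibration $\Sigma\to\PP^1$ in which $n\ge4$ fibres are twice a reduced curve and all others are reduced. The components of $B_0$ are horizontal, and $2K_\Sigma+B_0$ is positive on every vertical curve.
\item[(H3)] The reduced curve underlying each fibre is smooth away from the nodes of $\Sigma$. Over a node, its inverse image in $S$ is smooth or has an ordinary double point.
\end{enumerate}

Let $f\colon S\to\PP^1$ be the induced fibration, with double fibres $2F_1,\dots,2F_n$. Let $C\to\PP^1$ be a Galois cover branched exactly at the corresponding $n$ points, with index two. For $n=4$ we take the elliptic double cover. The normalization $\hat S$ of $S\times_{\PP^1}C$ is \'etale over $S$ and has a fibration $\hat f\colon\hat S\to C$.

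\begin{lemma}\label{l:ample}
Under {\rm(H1)} and {\rm(H2)}, $K_S$ is ample. If moreover $n=4$ and $q(\hat S)=1$, then $p_g(S)=q(S)=0$.
\end{lemma}

\begin{proof}
By the Hurwitz formula, a horizontal curve on $S$ has positive geometric genus. So every rational curve is vertical, and $2K_S=\pi^*(2K_\Sigma+B_0)$ is positive on it. Hence $K_S$ is nef and $S$ has no nodal curves. Since $K_S^2>0$, it is ample. If $n=4$ and $q(\hat S)=1$, the only $1$-forms on $\hat S$ come from $C$, and they do not descend to $S$.
\end{proof}

\begin{lemma}\label{l:def}
Assume {\rm(H1)--(H3)}. Suppose that $n=4$ and $q(\hat S)=1$, or that $n=5$ and $K_SF=4$. Then $\sigma$ acts trivially on $H^1(S,T_S)$.
\end{lemma}

\begin{proof}
Put $A=f^*K_{\PP^1}+\sum F_i$. Locally a parameter on the base equals $\phi$ or $\phi^2$, where $\phi=0$ is reduced. The forms $d\phi$ define a map $\OO_S(A)\to\Omega^1_S$ with a finite zero scheme $Z$. So there is an equivariant exact sequence
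\[0\to\OO_S(A-K_S)\to T_S\to\mathcal I_Z(-A)\to0.\]
The divisor $K_S-A$ pulls back to $K_{\hat S/C}$, which is nef by Arakelov's theorem. Its square is $7$ or $3$. Thus $H^1(A-K_S)=0$, and it suffices to show that $\sigma$ acts trivially on $H^0(\OO_Z(-A))$ and on $H^1(\OO_S(-A))$.

By (H3), all points of $Z$ are fixed. At an isolated fixed point in $Z$, the function $\phi$ has a nondegenerate critical point. So $\phi$ is invariant and $Z$ is reduced there. At a point of $Z\cap R$, choose coordinates with $\sigma(x,y)=(x,-y)$. Then $\phi=\psi(x,y^2)$ with $d\psi\neq0$, so the ideal of $Z$ contains $y$. In both cases $\sigma$ acts trivially on $\OO_Z(-A)$.

Finally, $H^1(\OO_S(-A))$ embeds in $H^1(\hat S,\hat f^*T_C)$. We claim that the latter equals $H^1(C,T_C)$, on which $\sigma$ acts trivially. For $n=4$ this is the assumption $q(\hat S)=1$. For $n=5$ we have $\deg T_C<0$, and the dual of $R^1\hat f_*\OO_{\hat S}$ is nef by Fujita's theorem. Hence $H^0(T_C\otimes R^1\hat f_*\OO_{\hat S})=0$, and the Leray sequence gives the claim.
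\end{proof}

\section{A properly elliptic quotient surface}\label{s:7}

\begin{theorem}\label{t:7}
There are data satisfying {\rm(H1)--(H3)} with $n=4$ and $q(\hat S)=1$ for which $\sigma$ has type {\rm(4b)}. The surface $S$ contains infinitely many irreducible curves of negative self-intersection.
\end{theorem}

\subsection{The quotient surface}
Choose nonzero constants $a_i$ such that
\[\Phi(\mu,u)=a_1\mu^2u^2+a_2\mu^2+a_3u^2+a_4+a_5\mu u\]
defines a smooth curve in $\PP^1\times\PP^1$. Four lines of each ruling are tangent to this curve. Since the curve is smooth, each point of tangency lies on only one of these eight lines. None of these points lies on $\mu=0$, where the partial derivatives are $a_5u$ and $2a_3u$. In the same way none lies on $\mu=\infty$, $u=0$ or $u=\infty$. After rescaling $u$, the tangent lines are
\[\mu=\pm b_1,\quad \mu=\pm b_2,\qquad u=\pm2,\quad u=\pm u_0.\]

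Let $E$ be the elliptic curve $z^2=(\mu^2-b_1^2)(\mu^2-b_2^2)$, and put $u=x+x^{-1}$. Let $\tS$ be the double cover $y^2=\Phi$ of $E\times\PP^1_x$. Its singularities are twelve nodes, two over each point of tangency on the six lines $\mu=\pm b_i$, $u=\pm2$. The double cover formulas give $\chi(\OO_{\tS})=2$, $q(\tS)=1$ and $K_{\tS}=\mu^*\OO(1)$. Consider the commuting involutions
\[\iota_1(\mu,z,x,y)=(\mu,-z,x^{-1},-y),\qquad \iota_2(\mu,z,x,y)=(-\mu,-z,-x,y).\]
Put $\Sigma=\tS/\langle\iota_1,\iota_2\rangle$, and let $W$ be its minimal resolution.

The involution $\iota_2$ acts freely on $E$. The involution $\iota_1$ acts freely on $\tS$, because $\Phi(\pm b_i,\pm2)\ne0$. A fixed point of $\iota_1\iota_2$ has $x=\pm i$ and $\mu\in\{0,\infty\}$. At $\mu=0$ the nonzero coordinate $y$ changes sign, while at $\mu=\infty$ the nonzero coordinate $y/\mu$ is invariant. So $\iota_1\iota_2$ has eight fixed points. Hence $\Sigma$ has seven nodes. Let $N_1,\dots,N_4$ come from the fixed points, and $N_5,N_6,N_7$ from the nodes of $\tS$.

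The holomorphic Lefschetz formula gives $\chi(\OO_W)=\frac14(2+\frac84)=1$. Since $\iota_1$ negates the $1$-form of $E$, we get $p_g(W)=q(W)=0$. The function $\lambda=\mu^2$ defines an elliptic fibration with $K_W\sim\frac12F$. So $W$ is minimal and properly elliptic. On $\Sigma$ the fibres over $0,\infty,b_1^2,b_2^2$ are double, and the others are reduced.

A fibre of $\tS\to E$ is singular only where $\Phi(\mu,\cdot)$ has a double root or a root $\pm2$. These points are the twelve nodes of $\tS$, and they are ordinary double points of the fibres. This gives (H3). The values $2$ and $-2$ are never roots together, as that would force $\mu\in\{0,\infty\}$. So the only reducible fibres lie over $\mu=\pm b_i$, and $\iota_1$ exchanges their two components. Therefore \emph{all fibres of $\Sigma\to\PP^1$ are irreducible}.

\subsection{The branch divisor}
The curves $x=0$ and $x=\infty$ on $\tS$ are double covers of $E$ with four distinct branch points. They are exchanged by $\iota_1$, and $\iota_2$ acts freely on each. Their image $\Gamma_0$ is a smooth curve of genus $2$.

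Let $T$ be the quartic del Pezzo surface $y^2=\Phi(\mu,u)$. Over each of the eight tangent lines lie two lines of $T$, which meet each other. Choose a line $\ell$ over $u=u_0$, and let $m$ be the line over $\mu=b_1$ that meets it. The conic pencil $|\ell+m|$ has four singular members. It has degree one over each factor $\PP^1$, so each singular member consists of one line over each ruling. Distinct members are disjoint, so this matches the tangent lines of the two rulings bijectively. Thus at least one of $u=\pm2$ is matched with one of $\mu=\pm b_2$. After changing the signs of $u$, $u_0$ and $b_2$ if necessary, we obtain $g\in\CC(T)$ with
\[\operatorname{div}g=\ell+m-\ell'-m',\qquad \ell'\text{ over }u=2,\quad m'\text{ over }\mu=b_2 .\]

Write $u_0=x_0+x_0^{-1}$. The curve $x=x_0$ on $\tS$ is the union of two sections $C_1$ and $C_1'$ of $\tS\to E$, where $C_1$ lies over $\ell$. The four translates of $C_1$ lie in distinct fibres of $x$. Hence the image $\Gamma_1$ of $C_1$ is a smooth elliptic curve, different from the image $\Gamma_1'$ of $C_1'$.

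The curves $\Gamma_0$ and $\Gamma_1$ are disjoint and avoid the nodes, and $F\Gamma_i=4$. So $K_W\Gamma_i=2$, $\Gamma_0^2=0$ and $\Gamma_1^2=-2$. Put $B_0=\Gamma_0+\Gamma_1$. Then (H2) holds, and (H1) follows from the next lemma.

\begin{lemma}\label{l:even}
There is $\varphi\in\CC(W)$ with $\operatorname{div}\varphi=B_0+N_1+\dots+N_7$ modulo $2$.
\end{lemma}

\begin{proof}
Consider on $\tS$ the functions
\[\psi_0=(u+2)(\mu-b_1)(\mu-b_2),\qquad \psi_1=g\cdot\iota_2^*g\cdot(x^2-x_0^{-2}).\]
The first has odd order exactly along $x=0$ and $x=\infty$. The lines $m,\ell',m'$ lie in the branch locus of $\tS\to T$. So $\psi_1$ has odd order exactly along the four translates of $C_1$.

Next we descend these functions modulo squares. The function $\theta=(x-x^{-1})z$ is invariant under both involutions. Also $\psi_0$ is $\iota_1$-invariant and $\psi_1$ is $\iota_2$-invariant. Up to a constant factor,
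\[g\cdot\iota_1^*g=\frac{(u-u_0)(\mu-b_1)}{(u-2)(\mu-b_2)}.\]
It follows that $\psi_0\cdot\iota_2^*\psi_0=h_0^2$ and $\psi_1\cdot\iota_1^*\psi_1=h_1^2$, where $h_0$ and $h_1$ are constant multiples of the invariant functions $\theta$ and $(u^2-u_0^2)(\mu^2-b_1^2)/\theta$. Therefore
\[\varphi_0=\psi_0+\iota_2^*\psi_0+2h_0,\qquad \varphi_1=\psi_1+\iota_1^*\psi_1+2h_1\]
are invariant, and $\varphi_i\psi_i=(\psi_i+h_i)^2$. They are nonzero, since along $z=0$ the order of $h_i$ is odd and that of $\psi_i$ is even. As $\tS\to\Sigma$ is \'etale in codimension one, the divisor of $\varphi_0\varphi_1$ on $W$ equals $B_0+\sum_{i\in I}N_i$ modulo $2$, for some set $I$.

The curves $N_5,N_6,N_7$ come from nodes of $\tS$ over the points of tangency of $\mu=b_1$, $\mu=b_2$ and $u=2$. At such a node $\tS$ has an equation $\zeta^2=\alpha\beta$, where $\alpha$ and $\beta$ define the two lines of $T$, and $\alpha$ defines $m$, $m'$ or $\ell'$ respectively. Up to units, $\psi_1=\alpha^{\pm1}$ and $\psi_0\in\{\alpha\beta,1\}$. Both $\alpha$ and $\beta$ have order one on the exceptional curve. Hence $5,6,7\in I$.

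If $2L'\equiv B_0+\sum_{i\in I}N_i$, then $L'(K_W+L')=(3-|I|)/2$ is even. So $|I|$ is $3$ or $7$. The function $\lambda$ has odd order exactly along $N_1,\dots,N_4$. Thus we can take $\varphi=\varphi_0\varphi_1$ or $\varphi=\lambda\varphi_0\varphi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:7}]
Define $S$ by adjoining $\sqrt\varphi$. The cover $\hat S\to\Sigma$ is bidouble. Its intermediate covers are $\tS/\iota_2$, which has $q=1$, the surface $S$, and a cover $S'$ with the same branch curve $B_0$. It remains to show that $S$ and a resolution of $S'$ are regular. We use the argument of de Franchis, which is the same for both.

Suppose $q(S)>0$. Since $p_g(W)=q(W)=0$, all $1$-forms are anti-invariant and their wedge products vanish. So the Albanese image is a curve, and the Albanese map contracts the fixed curves of $\sigma$. Now $u^2\colon\Sigma\to\PP^1$ has connected fibres, and one of them is supported on $\Gamma_0$. Hence the Albanese pencil is the Stein factorization of $u^2\circ\pi$. Its base is irrational, so $\varphi$ is a function of $u^2$ times a square. But $u^2-u_0^2$ has order one along both $\Gamma_1$ and $\Gamma_1'$, and only $\Gamma_1$ is a branch curve. This contradiction proves $q(\hat S)=1$.

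The divisor $\Gamma_1-\Gamma_0$ has degree zero on the generic fibre. Its class there has infinite order, since its square is $-2$ and all vertical divisors on $\Sigma$ have square zero. Translation by this class is an automorphism of the minimal surface $W$, and some power of it preserves each $N_i$. The iterates of that power move $\Gamma_1$ to infinitely many curves of square $-2$ disjoint from the $N_i$. The inverse image in $S$ of each of them has a negative component.
\end{proof}

\section{A rational quotient surface with nine nodes}\label{s:9}

\begin{theorem}\label{t:9}
There are data satisfying {\rm(H1)--(H3)} with $n=4$ and $q(\hat S)=1$ for which $\sigma$ has type {\rm(6d)}.
\end{theorem}

\subsection{A rigid rational curve}
For $\xi=(X,Y)\in(\CC^*)^2$ and $m=(a,j)\in\ZZ^2$, write $\xi^m=X^aY^j$. Put $e=(1,0)\in\ZZ^2$ and $o=(1,1)\in(\CC^*)^2$. Consider the pentagon
\[\Delta=\{(a,j):\ 2|a|-2\le j\le6,\ \ -6\le4a+j\le10\}.\]
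Its vertices are $(0,-2)$, $(2,2)$, $(1,6)$, $(-3,6)$, $(-2,2)$. It has $30$ lattice points, of which $20$ are interior. The two \emph{lower edges} have inner normals $(\pm2,1)$ and length $2$. The other edges have inner normals $(4,1)$, $(-4,-1)$, $(0,-1)$ and lengths $1,1,4$.

We say that a function near $o$ satisfies $(*_v)$ if it becomes divisible by $s^{10}$ under the substitution
\begin{equation}\label{e:chart}
X=1+s,\qquad Y=1+vs+rs^2 .
\end{equation}
This amounts to $30$ linear conditions, which depend polynomially on $v$. The zero curve then has a $[5,5]$-point of slope $v$ if and only if the quotient by $s^{10}$, restricted to $s=0$, has five distinct roots $r$.

We consider Laurent polynomials $G=\sum_{m\in\Delta}c_m\xi^m$, normalized by $c_{(0,-2)}=1$.

\begin{lemma}\label{l:seed}
There is an irreducible $G_0$ with Newton polygon $\Delta$ that has a $[5,5]$-point of slope $5/4$ at $o$. Its restriction to each lower edge has two distinct roots. The pair $(G_0,5/4)$ is isolated among the pairs $(G,v)$ such that $G$ satisfies $(*_v)$.
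\end{lemma}

\begin{proof}
We first prove uniqueness. Suppose that $G$ is irreducible, has Newton polygon $\Delta$, and has a $[5,5]$-point at $o$. The closure of $G=0$ in the toric surface of $\Delta$ has arithmetic genus $20$, so it is rational. The edges of $\Delta$ give the zeros and poles of $X$ and $Y$. Hence there is a parametrization
\begin{equation}\label{e:par}
X=\frac{z^4Q_2^2}{Q_1^2},\qquad Y=\frac{zQ_1Q_2}{Q_3},
\end{equation}
where $Q_1,Q_2,Q_3$ have degrees $2,2,4$, the polynomial $Q_2$ is monic, and $z,Q_1,Q_2,Q_3$ are pairwise coprime.

Let $\Pi$ be the monic quintic whose roots map to $o$, and put $M_\pm=z^2Q_2\mp Q_1$. Then
\[Q_3=zQ_1Q_2+\nu\Pi,\qquad M_+M_-=\Pi\Lambda,\qquad \Pi=\Pi_+\Pi_-,\quad \Pi_\pm\mid M_\pm .\]
Here $\Lambda=z^3-l_1z^2+l_2z-l_3$ with $l_3\ne0$, and the constant $\nu\ne0$ is determined by $\deg Q_3=4$. At a root of $\Pi_\pm$ we have
\begin{equation}\label{e:slope}
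\frac{X-1}{Y^{-1}-1}=\frac{zQ_2\Lambda}{\nu Q_1}=\pm\frac{\Lambda}{\nu z}.
\end{equation}
So the five branches have a common tangent if and only if $\Pi_\pm$ divides $\Lambda\mp cz$ for some constant $c$. After changing the sign of $Q_1$ if necessary, $\Pi_+$ has degree $3$ and $\Pi_-$ has degree $2$. Thus there are $\alpha,\beta\neq0$ with $\Lambda(\alpha)=0$, $\Lambda(\beta)+c\beta=0$ and
\[M_+=(\Lambda-cz)(z-\alpha),\qquad M_-=\frac{\Lambda+cz}{z-\beta}\cdot\frac{\Lambda}{z-\alpha}.\]
Now $\deg(M_+-M_-)\le2$, and $z^2$ divides $M_++M_-$. So the roots of $M_+$ and $M_-$ have equal sums, opposite products, and equal sums of reciprocals. This gives
\[l_1=2\alpha+\beta,\qquad l_3=-\alpha^2\beta,\qquad l_2+2c=-\alpha^2-2\alpha\beta .\]
Then $\Lambda(\alpha)=0$ gives $l_2=\alpha^2$, and $\Lambda(\beta)+c\beta=0$ gives $\alpha=3\beta$. Rescale $z$ so that $\beta=1$. We obtain $c=-12$, $\nu=15$ and
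\begin{gather*}
\Lambda=(z-3)(z^2-4z-3),\qquad \Pi_+=z^3-7z^2+21z+9,\qquad \Pi_-=z^2-6z-9,\\
Q_1=-15z^2+54z+27,\qquad Q_2=z^2-10z+27,\\
Q_3=9(z^4-12z^3+42z^2-324z-135).
\end{gather*}

Conversely, these polynomials satisfy all the identities above. The roots of $\Pi$ are simple, and so are those of $zQ_1Q_2$. The identities then show that $Q_3$ is prime to $zQ_1Q_2$. The functions \eqref{e:par} have the coprime degrees $8$ and $5$. So they parametrize birationally a curve $G_0=0$ with Newton polygon $\Delta$. By \eqref{e:slope} it has five smooth branches of slope $5/4$ at $o$, which contribute at least $20$ to $\delta$. Hence $o$ is a $[5,5]$-point, and the closure of the curve is smooth elsewhere. In particular the two roots of $Q_1$, and likewise those of $Q_2$, give distinct boundary points. This proves the assertion on the lower edges.

Finally, suppose $(G,v)$ is near $(G_0,5/4)$ and $G$ satisfies $(*_v)$. Then $G$ is irreducible, has Newton polygon $\Delta$, and has a $[5,5]$-point. So $G=G_0$ by uniqueness.
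\end{proof}

\subsection{Deformation to a theta function}
Let $G$ vary near $G_0$. Choose a holomorphic square root $w$ of $c_{(-2,2)}^2c_{(1,6)}/c_{(-3,6)}$. For small $t\neq0$ define two points and two involutions of $(\CC^*)^2$ by
\[p_+=\bigl(c_{(2,2)}^{-1}t^{-2},\,t\bigr),\qquad p_-=\bigl(c_{(-2,2)}w^2t^6,\,wt^3\bigr),\qquad \iota_\pm(\xi)=p_\pm/\xi .\]
For a series $\Theta=\sum_{|j|\le6}c_m\xi^m$, the function $X^{\mp1}\Theta$ is $\iota_\pm$-invariant if and only if
\begin{equation}\label{e:rel}
c_{\pm2e-m}=p_\pm^{\,m\mp e}\,c_m\qquad\text{for all }m.
\end{equation}

\begin{lemma}\label{l:theta}
The coefficients of $G$ extend uniquely to a solution of both relations \eqref{e:rel}. The resulting series $\Theta$ is holomorphic in $(G,t,\xi)$ for small $t$, including $t=0$, where it equals $G$. For $(G,t)$ near $(G_0,0)$ with $t\ne0$, it vanishes at no fixed point of $\iota_\pm$.
\end{lemma}

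\begin{proof}
The maps $m\mapsto\pm2e-m$ generate an infinite dihedral group, and $\Delta$ is a fundamental domain for its action on the strip $|j|\le6$. At the fixed points $\pm e$ the relations are empty. The only distinct equivalent lattice points in $\Delta$ are the three vertices $(0,-2),(\pm2,2)$ and the two vertices $(-3,6),(1,6)$. They require
\[p_+^{(-1,-2)}=c_{(2,2)},\qquad p_-^{(1,-2)}=c_{(-2,2)},\qquad p_-^{(-2,6)}p_+^{(0,-6)}=c_{(1,6)}/c_{(-3,6)},\]
and these hold by the choice of $p_\pm$. So the extension exists and is unique.

Each $c_m$ is a coefficient of $G$, times $t^{h(m)}$, times a Laurent monomial in $w$ and $c_{(\pm2,2)}$ with exponents $O(1+a^2)$. Here $h=0$ on $\Delta$, and
\begin{align*}
h(2e-m)&=h(m)+(j-2a+2),\\
h(-2e-m)&=h(m)+3(j+2a+2),\\
h(m+4e)&=h(m)+2(4a+j+6).
\end{align*}
The part $-6\le4a+j\le10$ of the strip is covered by $\Delta$ and $\pm2e-\Delta$. There the first two formulas give $h>0$ outside $\Delta$. The third formula then shows that $h>0$ everywhere outside $\Delta$, and that $h$ grows quadratically in $a$. This proves the convergence and the value at $t=0$.

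If $\xi^2=p_\pm$, the term $c_m\xi^{m\mp e}$ carries the power $\frac12(h(m)+h(\pm2e-m))$ of $t$. This exponent is positive unless $m$ lies on the lower edge through $\pm e$. So $X^{\mp1}\Theta(\xi)=c_{\pm e}+2\sqrt{c_{(\pm2,2)}}+o(1)$ as $t\to0$, for one of the two square roots. This is nonzero by Lemma \ref{l:seed}.
\end{proof}

Condition $(*_v)$ for $\Theta$ consists of $30$ holomorphic equations in the $29+1+1$ variables $(G,v,t)$. So its solution set has positive dimension at $(G_0,5/4,0)$. By Lemma \ref{l:seed}, this point is isolated among the solutions with $t=0$. Hence \emph{there are solutions with $t\ne0$ arbitrarily close to $(G_0,5/4,0)$}. We fix one that is close enough for the limit arguments below. Then $\Theta=0$ has a $[5,5]$-point at $o$.

\subsection{The branch divisor}
The map $\iota_-\iota_+$ is multiplication by $\gamma=p_-/p_+=(\gamma_1,\gamma_2)$. Up to factors bounded above and below, $|\gamma_1|$ is $|t|^8$ and $|\gamma_2|$ is $|t|^2$. The quotient
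\[P=(\CC^*\times\PP^1)/\gamma^{\ZZ}\]
is a ruled surface over the elliptic curve $C=\CC^*/\gamma_1^{\ZZ}$. The section $H=\{Y=\infty\}$ satisfies $H^2=0$ and $K_P\sim-2H$. Both $\iota_\pm$ induce the same involution $\iota$ of $P$. It has eight fixed points, two on each of four fibres. So $\Sigma_0=P/\iota$ is a rational surface with eight nodes and $K^2=0$, and its ruling has four double fibres. The point $o$ lies on none of these, since $X^2$ has size $|t|^{8i-2}$, $i\in\ZZ$, on them.

The zeros of $\Theta$ form an $\iota$-invariant divisor $D$ on $P$ that avoids the fixed points. It has degree $12$ on the fibres. Since $\Theta(\gamma\xi)$ is a constant times $X^{-4}\Theta(\xi)$, the coefficient of $Y^6$ is a theta function of degree $4$. Thus $D\sim12H+4F$.

\begin{lemma}\label{l:irr}
The curve $D/\iota$ is reduced and irreducible.
\end{lemma}

\begin{proof}
In the chart \eqref{e:chart} the curve $s^{-10}G_0=0$ is smooth and connected. Join its five points on $s=0$ by paths. Near these paths $s^{-10}\Theta$ is uniformly close to $s^{-10}G_0$. By the implicit function theorem, the five branches of $D$ at $o$ therefore lie on one irreducible component.

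Let $D'\sim bH+dF$ be the reduced union of this component and its image under $\iota$. Since $F$ and $H$ are nef, $0\le b\le12$ and $0\le d\le4$. The irreducible curve $D'/\iota$ avoids the nodes and has a $[5,5]$-point. So
\[20\le p_a(D'/\iota)=1+\tfrac14D'(D'+K_P)=1+\tfrac12d(b-1).\]
This forces $d=4$ and $b\ge11$. If $b=11$, the invariant effective divisor $D-D'$ has degree one on the fibres. It then passes through a fixed point, which is impossible. Hence $D'=D$.
\end{proof}

Let $W$ be obtained from $\Sigma_0$ by resolving the eight nodes and the $[5,5]$-point. Let $N_1,\dots,N_8$ lie over the nodes, let $N_9$ be the nodal curve over the $[5,5]$-point, and let $B_0$ be the strict transform of $D/\iota$. Then $B_0$ is disjoint from the $N_i$, and
\[K_W^2=-2,\qquad B_0^2=48-50=-2,\qquad K_WB_0=-4+10=6,\qquad p_a(B_0)=3 .\]
The slope $v$ is finite. So the fibre containing $N_9$ is a reduced chain of curves of squares $-1,-2,-1$, and $B_0$ has degrees $5$ and $7$ on its two ends. Since $B_0$ is irreducible of arithmetic genus $3$, it has at most simple singularities.

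\subsection{The double cover}
Consider the double cover $y^2=X\Theta$ of $\CC^*\times\PP^1$. Lift $\iota_-$ by $y\mapsto-y$, and lift $\iota_+$ by $y/X\mapsto-y/X$. By Lemma \ref{l:theta} these lifts generate a group that acts freely. The quotient is a double cover of $\Sigma_0$ branched exactly on $D/\iota$ and the eight nodes. The function $\Theta$ has order $5$ along $N_9$ and order $10$ along the last exceptional curve. So the induced cover of $W$ is branched on $B_0+N_1+\dots+N_9$.

We obtain a surface $S$ with at most rational double points. Its \'etale double cover $\hat S$ is birational to the quotient of $y^2=X\Theta$ by the lift of $\gamma^{\ZZ}$. Until smoothness is proved, their invariants are those of the minimal resolutions.

\begin{lemma}\label{l:q}
We have $q(\hat S)=1$.
\end{lemma}

\begin{proof}
By \eqref{e:inv}, $\chi(\OO_{\hat S})=2$. Since $\hat S$ maps onto $C$, it suffices to prove $p_g(\hat S)\le2$. As $p_g(P)=0$, every $2$-form on $\hat S$ has the shape
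\[\frac{g}{y}\,\frac{dX\wedge dY}{XY},\qquad g=\sum_{|j|\le2}d_m\xi^m .\]
The bound on $j$ expresses regularity along $Y=0$ and $Y=\infty$. Regularity along $s=0$ in the chart \eqref{e:chart} requires $g$ to be divisible by $s^3$. This amounts to four linear conditions.

We may assume that the form is an eigenvector for the involution of $\hat S$ over $S$. Then, for a sign $\varepsilon$,
\[d_{-m}=\varepsilon\,p_-^{\,m}d_m,\qquad d_{2e-m}=\varepsilon\,p_+^{\,m-e}d_m .\]
On the row $j=0$ these relations leave two free coefficients if $\varepsilon=1$, and none if $\varepsilon=-1$. The other rows are freely determined by the four $d_{(a,j)}$ with $a\in\{0,1\}$ and $j\in\{1,2\}$. So the solution spaces have dimensions $6$ and $4$.

Passing from $d_m$ to $d_{m+2e}$, $d_{-m}$ and $d_{2e-m}$ changes the order in $t$ by $8a+2j+2$, $6a+3j$ and $j-2a+2$ respectively. Let $j\in\{1,2\}$. The first number is positive for $a\ge0$ and negative for $a<0$. The second is positive for $a\ge0$, and the third for $a\le1$. Hence, for either sign, the four corresponding basis series converge, and they tend to $Y$, $XY$, $Y^2$, $XY^2$ as $t\to0$.

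A combination of these four monomials that is singular at $o$ is a multiple of $Y(X-1)(Y-1)=vs^2+\cdots$. This is not divisible by $s^3$ when $v=5/4$. So the four conditions are independent in the limit, and hence for our chosen solution. Thus $p_g(\hat S)\le(6-4)+(4-4)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:9}]
The form $dX/X$ does not descend to $S$, so $q(S)=0$ by Lemma \ref{l:q}. By \eqref{e:inv} and Noether's formula, the minimal resolution of $S$ has second Betti number $3$. On the other hand $\rho(S)\ge\rho(\Sigma)=12-9=3$. So the resolution has no exceptional curves. Hence $S$ is smooth, and $B_0$ is a smooth irreducible curve of genus $3$. This gives (H1). Conditions (H2) and (H3) follow from the description of the fibres.
\end{proof}

\section{A rational quotient surface with eleven nodes}\label{s:11}

\begin{theorem}\label{t:11}
There are data satisfying {\rm(H1)--(H3)} with $n=5$, $K_SF=4$ and $p_g(S)=0$ for which $\sigma$ has type {\rm(7c)}.
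\end{theorem}

\begin{proof}
Let $Q=1-6z+6z^2+4z^3+6z^4$, which is a Taylor polynomial of $(1-4z)^{3/2}$. Let $J=9z^3+12z^2+22z-6$. Put
\[u=\frac{-4z^5J}{(1-4z)^3},\qquad y=\frac{-(1-4z)(1-2z)}{2z^2(3z-1)(z+1)}.\]
Expanding gives
\begin{equation}\label{e:Q}
1-u=\frac{Q^2}{(1-4z)^3},\qquad 1-y=\frac{Q}{2z^2(3z-1)(z+1)} .
\end{equation}
The roots of $J$ are simple and differ from $0,\frac14,\frac13,\frac12,-1$. The map $u$ has degree $8$, so its total ramification is $14$. The points $0,\infty,\frac14$ contribute $10$. Hence the four roots of $Q$ are simple.

Let $\Gamma$ be the smooth projective curve $t^5=u(z)$. It is a cyclic cover of $\PP^1$ branched at $\frac14$ and the roots of $J$, so it is irreducible of genus $4$. Put $x=t^2y$. The poles of $x$ are simple, and they are the eleven points over $z=\frac14,\frac13,-1$. Thus $t$ and $x$ have the coprime degrees $8$ and $11$. They map $\Gamma$ birationally onto a curve in $\PP^1\times\PP^1$ of arithmetic genus $70$.

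Let $\zeta^5=1$. By \eqref{e:Q}, the roots of $Q$ give four smooth branches at $(t,x)=(\zeta,\zeta^2)$, all tangent to $t=\zeta$. The roots of $J$ give three smooth branches at $(0,0)$, all tangent to $x=0$. These six points contribute at least $5\cdot12+6=70-4$ to $\delta$. So they are five $[4,4]$-points and a $[3,3]$-point, and there are no other singularities.

Resolve them to obtain $W$, with $K_W^2=-4$. The strict transform $B_0$ is smooth of genus $4$, and $B_0^2=176-160-18=-2$. Let $e_\zeta,e'_\zeta$ and $e_0,e_0'$ be the total transforms of the first and second exceptional curves. Let $F$ and $H$ be the fibre classes of $t$ and $x$. The eleven nodal curves $N_i$ have classes
\[F-e_\zeta-e'_\zeta,\qquad e_\zeta-e'_\zeta,\qquad e_0-e'_0 .\]
They are disjoint from each other and from $B_0$. Moreover $B_0+\sum N_i\equiv2L$ with
\[L=4H+8F-\textstyle\sum_\zeta(2e_\zeta+3e'_\zeta)-e_0-2e'_0 .\]
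This is (H1). On $\Sigma$ the five fibres $t=\zeta$ are double. On $W$ the fibre $t=0$ is a reduced chain of curves of squares $-1,-2,-1$, and $B_0$ has degrees $3$ and $5$ on its ends. So (H2) and (H3) hold, and $K_SF=4$.

It remains to show $h^0(K_W+L)=0$. Since $(K_W+L)N_i=-1$, we may subtract all the $N_i$. What remains is $2H+F-e_0-\sum e_\zeta$. A section of this class is a polynomial of degree at most $2$ in $x$ and at most $1$ in $t$ that vanishes at the six points $(t,t^2)$ with $t^6=t$. Substituting $x=t^2$ identifies the polynomials of this bidegree with the polynomials in $t$ of degree at most $5$. So the section is zero.
\end{proof}

\section{The classification and the moduli space}\label{s:mod}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{t:known}, only the existence of types (4b), (6d) and (7c) is in question. It follows from Theorems \ref{t:7}, \ref{t:9} and \ref{t:11}, together with \eqref{e:inv} and Lemma \ref{l:ample}.
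\end{proof}

\begin{lemma}\label{l:unique}
On each of the surfaces constructed above, $\sigma$ is the only involution.
\end{lemma}

\begin{proof}
Let $\tau$ be another one. By Theorem \ref{t:known} (ii) and (iii), it induces a nontrivial involution $\bar\tau$ of $\Sigma$. This preserves $B_0$, the fibration and every negative curve.

\emph{Type} (4b). All fibres of $\Sigma$ are irreducible and $\rho(S)=\rho(\Sigma)$. So vertical divisors on $S$ have square zero. The fixed curve of $\tau$ has square $-1$, and hence has a horizontal component. Therefore $\bar\tau$ acts on the generic fibre with a fixed point, and acts as $-1$ on its Jacobian. But it fixes the class of $\Gamma_1-\Gamma_0$, which has infinite order. This is a contradiction.

\emph{Type} (6d). The involution $\bar\tau$ descends to $\Sigma_0$. It lifts to an involution of $P$ that fixes $o$ and commutes with $\iota$. On $C$ this lift acts by $X\mapsto X^{\pm1}$. Inversion does not commute with $\iota$, because $p_+^{2e}$ has size $|t|^{-4}$ and so is not in $\gamma_1^{\ZZ}$. Thus the lift is an automorphism over $C$. Now $P=\PP(\OO\oplus\mathcal M)$ with $\deg\mathcal M=0$, and $\mathcal M^2$ is nontrivial because $\gamma_2^2\notin\gamma_1^{\ZZ}$. So the lift multiplies $Y$ by a constant. Since it fixes $o$, it is trivial.

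\emph{Type} (7c). On the base, $\bar\tau$ fixes $0$ and permutes the fifth roots of unity. So it is a rotation of order dividing $5$, and hence trivial. The fibre $t=\infty$ meets $B_0$ in the triple point $x=\infty$ and in five points $x^5=\text{const}$. For the same reason, $\bar\tau$ is trivial on this smooth fibre. Its differential is then the identity there, so $\bar\tau$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S$ be one of our surfaces. By Lemma \ref{l:def}, $\sigma$ acts trivially on the tangent space of the base of the Kuranishi family, and hence on the base itself. So $\sigma$ extends to every small deformation of $S$. The fixed locus and the surface $W$ deform smoothly, so the type does not change. The automorphism group of a small deformation embeds in $\operatorname{Aut}(S)$, so by Lemma \ref{l:unique} it contains only one involution. The canonical class remains ample.

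The surfaces with these properties form a constructible subset of the moduli space. We have shown that it contains a classical neighbourhood of $[S]$. It therefore contains the general point of every irreducible component through $[S]$.
\end{proof}

\end{document}
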